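\documentclass[12pt]{amsart}
\usepackage{a4wide,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cL}{\mathcal L}
\newcommand{\cK}{\mathcal K}
\newcommand{\pa}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\om}{\omega}
\newcommand{\La}{\Lambda}
\newcommand{\w}{\wedge}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\SO}{\mathrm{SO}}

\begin{document}
\title[Cauchy problems in higher codimension]{The Cauchy problems for Calabi--Yau metrics and $G_2$-structures in higher codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

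\begin{abstract}
The metric induced on a calibrated submanifold of a Ricci-flat manifold is real analytic. We prove that in the special Lagrangian and coassociative cases there is no other restriction: every oriented real analytic Riemannian manifold is isometric to a special Lagrangian submanifold of a Calabi--Yau manifold and, if its dimension is $4$, to a coassociative submanifold of a $G_2$-manifold. This removes the topological hypotheses from the embedding theorems of Bryant and Doicu. We also solve the analytic Cauchy problem for torsion-free $G_2$-structures along submanifolds of any codimension and with any normal bundle.
\end{abstract}
\maketitle

\section{Introduction}

Our purpose is to determine which Riemannian manifolds occur as special Lagrangian or coassociative submanifolds. We treat this as a Cauchy problem for the ambient structure, in which the data are given on a submanifold of codimension greater than one. Analytic will always mean real analytic. Manifolds are not assumed to be compact or complete, and the ambient spaces we construct are small neighborhoods of the submanifold.

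\subsection*{Special Lagrangian embeddings}
A \emph{Calabi--Yau structure} on a complex $n$-fold consists of a K\"ahler form $\om$ and a holomorphic volume form $\Omega$ such that
\begin{equation}\label{cy}
\tfrac1{n!}\,\om^n=(-1)^{n(n-1)/2}\left(\tfrac i2\right)^n\Omega\w\bar\Omega .
\end{equation}
The submanifolds calibrated by $\operatorname{Re}\Omega$ are called \emph{special Lagrangian} \cite{hl}. Bryant \cite{br1} proved that every closed oriented analytic Riemannian $3$-manifold is isometric to one of them. This raises the following question.
\begin{quote}\emph{(Q1): Is every oriented analytic Riemannian manifold $(M^n,g)$ isometric to a special Lagrangian submanifold of a Calabi--Yau manifold?}\end{quote}

Doicu \cite{doi} gave a positive answer for closed $M$ with $\chi(M)=0$. The answer is also positive for certain special metrics, notably compact rank one symmetric spaces \cite{st} and K\"ahler metrics, for which one can use the hyperk\"ahler structure of Feix \cite{feix} and Kaledin \cite{kal} on the cotangent bundle. Matessi \cite{mat} obtained versions for families of metrics. As far as we know, the question has remained open for a general analytic metric on a manifold such as $S^4$ or $S^6$.

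\begin{theorem}\label{A}
Let $(M^n,g)$ be an oriented analytic Riemannian manifold. A neighborhood of $M$ in its complexification carries a Calabi--Yau structure which induces $g$ on $M$ and for which $M$ is special Lagrangian. Complex conjugation is an isometry of this structure.
\end{theorem}

\subsection*{Coassociative embeddings and the Cauchy problem for $G_2$-structures}
A \emph{$G_2$-manifold} is a $7$-manifold with a torsion-free $G_2$-structure, that is, a positive $3$-form $\ph$ with $d\ph=0$ and $d{*\ph}=0$. The submanifolds calibrated by $*\ph$ are called \emph{coassociative}. The normal bundle of such a submanifold $M$ is isomorphic to $\La^2_+M$.
\begin{quote}\emph{(Q2): Is every oriented analytic Riemannian $4$-manifold isometric to a coassociative submanifold of a $G_2$-manifold?}\end{quote}

The second main theorem of \cite{br1} says that this is so when $M$ is closed and $\La^2_+M$ is trivial. That hypothesis forces $M$ to be spin with $2\chi(M)+3\operatorname{sign}(M)=0$. The Cayley embedding theorem of Robles and Salur \cite{rs}, who also treated the associative case, has a similar triviality hypothesis. Examples with non-trivial $\La^2_+M$ are provided by the Bryant--Salamon construction \cite{bs} over half conformally flat Einstein manifolds, and by Bielawski's Ricci-flat metrics on canonical bundles \cite{bie} over K\"ahler surfaces. We show that no hypothesis is needed.

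\begin{theorem}\label{B}
Let $(M^4,g)$ be an oriented analytic Riemannian manifold. A neighborhood of the zero section $M\subset\La^2_+M$ carries a torsion-free $G_2$-structure $\ph$ which induces $g$ on $M$ and for which $M$ is coassociative. Multiplication by $-1$ in the fibers takes $\ph$ to $-\ph$.
\end{theorem}

Behind this statement lies a general extension theorem.

\begin{theorem}\label{C}
Let $M$ be an analytic manifold, $N\to M$ an analytic vector bundle of rank $7-\dim M\ge1$, and $\alpha$ an analytic positive $3$-form on the bundle $TM\oplus N$. There is a torsion-free $G_2$-structure near the zero section of $N$ which equals $\alpha$ at all points of $M$ if and only if the restrictions of $\alpha$ and $*\alpha$ to $TM$ are closed forms on $M$.
\end{theorem}

For $\dim M=6$ this is the known extension theorem for analytic half-flat structures; see \cite{hi2,br3,amm}.

\subsection*{The method}
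We follow the scheme by which Ammann, Moroianu and Moroianu \cite{amm} extend a generalized Killing spinor from a hypersurface to a parallel spinor. First, a determined part of the equations is solved by a theorem of Cauchy--Kowalewskaya type. Second, the remaining equations are shown to satisfy a linear homogeneous system with zero data. Third, analytic regularity shows that the analyticity assumption cannot be dropped.

The difficulty is that $M$ need not lie in any co-oriented hypersurface, because its normal bundle may have no nowhere vanishing section. The Cartan--K\"ahler arguments of \cite{br1,rs} even use a full flag of submanifolds through $M$. In place of a hypersurface we use the equation $\si=0$, where $\si$ is the squared distance to $M$. Its real solutions are just the points of $M$, but its complex solutions form a hypersurface, a family of cones with vertices on $M$. This hypersurface is singular and characteristic. On the other hand it involves no choice, so the local solutions of the corresponding problem are unique and fit together.

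We prescribe data on the cone by requiring divisibility by $\si$. Each of our equations is first solved modulo $\si$, which is a first order problem of Fuchsian type. The error is then removed by a correction divisible by $\si^2$. To prove convergence we treat $\si$ as an extra independent variable.

Several ingredients have earlier counterparts. Expansions in powers of the squared distance, and their convergence for linear equations, go back to Hadamard \cite{had}. Holomorphic problems with a divisibility condition were studied by Ebenfelt and Shapiro \cite{es}, and Fuchsian Cauchy problems by Baouendi and Goulaouic \cite{bg}. Our norms are majorant norms of the kind used by Wagschal \cite{wag}. Solving transport equations on a null hypersurface before solving the evolution equations is standard in general relativity \cite{ren}. The ansatz of Section 3 resembles Fefferman's \cite{fef}, and the gauge of Section 4 is related to that of Donaldson's boundary value problem \cite{don}.

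\subsection*{The smooth setting}
Combining the existence theorems with regularity theory, we obtain in Section 5 the following characterization.

\begin{cor}\label{D}
For a smooth oriented Riemannian manifold $(M^n,g)$ the following are equivalent:
\begin{enumerate}
\item $g$ is analytic for some analytic structure compatible with the smooth one;
\item $(M,g)$ is isometric to a special Lagrangian submanifold of a Calabi--Yau manifold.
\end{enumerate}
If $n=4$, they are also equivalent to each of the following:
\begin{enumerate}\setcounter{enumi}{2}
\item $(M,g)$ is isometric to a coassociative submanifold of a $G_2$-manifold;
\item $(M,g)$ is isometric to a Cayley submanifold of a manifold with a torsion-free $\mathrm{Spin}(7)$-structure.
\end{enumerate}
\end{cor}

\section{The Cauchy problem on the complex distance cone}

Let $Z$ be an analytic manifold and $M\subset Z$ an analytic submanifold of codimension $k\ge1$, closed as a subset. Let $\si$ be an analytic function near $M$ such that $\si$ and $d\si$ vanish on $M$ and the Hessian of $\si$ is positive definite on the normal bundle. By the Morse lemma with parameters, every $p\in M$ is the center of analytic coordinates $z=(x,y)$, $y\in\R^k$, in which $M=\{y=0\}$ and $\si=|y|^2$. We call them \emph{adapted}. The indices $a,b$ refer to the coordinates $y$, and $i,l$ to all coordinates. We write $Eu=\sum y_a\pa_au$.

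All objects are analytic, and are regarded as germs along $M$. Germs at the points of $M$ which agree locally define a germ along $M$, since $Z$ is paracompact. So a problem with a unique solution germ at each point of $M$ has a unique solution near $M$.

We write $u\equiv u'\bmod\si^j$ if $u-u'$ is $\si^j$ times an analytic section. Congruences are preserved by substitution into analytic functions. A non-zero germ at $p$ has an expansion $\sum_m u_m(x,y)$ with $u_m$ homogeneous of degree $m$ in $y$. The first non-zero term is its \emph{leading term}.

On polynomials in $y$ with values in a Euclidean space we use the Fischer product $\langle P,Q\rangle=\sum_\mu\mu!\,\langle P_\mu,Q_\mu\rangle$, for which $\pa_a$ is adjoint to multiplication by $y_a$. In particular
\begin{equation}\label{harm}
\text{a harmonic polynomial divisible by $|y|^2$ is zero,}
\end{equation}
since $P=|y|^2Q$ gives $\langle P,P\rangle=\langle Q,\sum\pa_a^2P\rangle$.

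\subsection*{A Banach algebra}
For a polynomial $P=\sum P_{\kappa\mu}x^\kappa y^\mu$, homogeneous of degree $r$ in $x$ and $m$ in $y$, put
\[|P|^2=\sum\frac{\kappa!\,\mu!}{r!\,m!}\,|P_{\kappa\mu}|^2 .\]
This is the Euclidean norm of the corresponding tensor, symmetric in each of its two groups of indices. For $r=0$ it is the Fischer norm divided by $\sqrt{m!}$. Since symmetrization is an orthogonal projection,
\[|PQ|\le|P||Q|,\quad|\pa_{x_l}P|\le r|P|,\quad|\pa_{y_a}P|\le m|P|,\quad|P(x,y)|\le|P|\,|x|^r|y|^m .\]
Let $s$ be a further variable and $0<t<1$. Let $\cB_t$ be the space of formal series $u=\sum u_{rmj}(x,y)s^j$, with $u_{rmj}$ of bidegree $(r,m)$, such that
\[\|u\|:=\sum_{r,m,j}\frac{r!\,m!\,(2j)!}{(r+m+2j)!}\;t^{r+2m+6j}\,|u_{rmj}|<\infty .\]
We use the same notation for vector-valued series.

\begin{lemma}\label{alg}
The space $\cB_t$ is a Banach algebra whose elements converge near the origin, and $\|x_l\|=t$, $\|y_a\|=t^2$, $\|s\|=t^6$. If $u$ consists of a single term of type $(r,m,j)$, then
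\begin{align}
\|y_a\pa_{y_b}u\|&\le m\|u\|,&\|y_a\pa_{x_l}u\|&\le(m+1)\,t\,\|u\|,\label{e1}\\
\|s\,\pa_iu\|&\le(2j+2)^2t^4\|u\|,&\|s\,\pa_i\pa_lu\|&\le(2j+2)^2t^2\|u\|.\label{e2}
\end{align}
\end{lemma}
\begin{proof}
Put $\nu=r+m+2j$. Multinomial coefficients are supermultiplicative and bounded by $3^\nu$, which gives the first assertion. On a term of type $(r,m,j)$, the operators $\pa_{x_l}$, $\pa_{y_a}$, $y_a$ and $s$ multiply the norm at most by
\[\frac\nu t,\qquad\frac\nu{t^2},\qquad\frac{(m+1)\,t^2}{\nu+1},\qquad\frac{(2j+1)(2j+2)\,t^6}{(\nu+1)(\nu+2)}\]
respectively. The estimates follow by composition.
\end{proof}

A convergent power series can be evaluated on elements of $\cB_t$ of small norm, and it defines a Lipschitz map there. The radius and the Lipschitz constant do not depend on $t$. The same holds for its derivatives.

\subsection*{First order equations}
Let $V$ be a Euclidean vector bundle over $Z$, let $F$ be a nonlinear first order operator from sections of $V$ to sections of $V$, and let $u_0$ be a section of $V|_M$.

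\begin{prop}\label{first}
Suppose that each $p\in M$ has adapted coordinates and a trivialization of $V$ with the following properties.
\begin{enumerate}
\item $F(u)=G(z,u,q)$, where $q_{al}=y_a\pa_lu$ and $G$ is analytic near $(0,u_0(p),0)$.
\item $G(x,0,u_0(x),0)=0$ for all small $x$.
\item There is $c>0$ such that the \emph{indicial operator}
\[\cI=\frac{\pa G}{\pa u}+\sum_{a,b}\frac{\pa G}{\pa q_{ab}}\,y_a\pa_{y_b},\]
with derivatives taken at $(0,u_0(p),0)$, satisfies $|\cI v|\ge cm|v|$ for all $V_p$-valued homogeneous polynomials $v(y)$ of degree $m\ge1$.
\end{enumerate}
Then $F(u)=0$ has a unique analytic solution near $M$ with $u|_M=u_0$.
\end{prop}
\begin{proof}
We work near $p$. Replacing $u$ by $u-u_0(x)$ preserves the form of the equation and the operator $\cI$, so we assume $u_0=0$. Let $\cB_t^+\subset\cB_t$ be the closed subspace of series which do not involve $s$ and vanish for $y=0$. For $W\in\cB_t^+$ put $u=\cI^{-1}W$. By (3) and \eqref{e1},
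\[\|u\|+\|y_a\pa_{y_b}u\|\le C\|W\|,\qquad\|y_a\pa_{x_l}u\|\le Ct\|W\|,\]
with $C$ independent of $t$. The equation becomes
\[W=-TW-\tilde G(z,u,q).\]
Here $T$ collects the linear terms in $y_a\pa_{x_l}u$, so $\|T\|=O(t)$, and $\tilde G$ is $G$ minus its linear part in $(u,q)$ at the origin. By (2), the right-hand side lies in $\cB_t^+$. On the ball $\|W\|\le t^{1/2}$ it has norm $O(t)$ and Lipschitz constant $O(t^{1/2})$. For small $t$ it therefore has a fixed point, which gives a convergent solution.

Let $v$ be the difference of two solutions. It vanishes on $M$ and satisfies a linear equation in $v$ and $y_a\pa_lv$. If $v\ne0$, its leading term has degree $m\ge1$. The operators $y_a\pa_{x_l}$ raise the degree in $y$, so $\cI_xv_m(x,\cdot)=0$, where $\cI_x$ is defined like $\cI$ at the point $(x,0,0,0)$. The norm of $\cI_x-\cI$ in degree $m$ is $O(m|x|)$. By (3), $v_m=0$ for small $x$, a contradiction.
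\end{proof}

\subsection*{Second order equations}
\begin{definition}
The function $\si$ is \emph{characteristic} for an analytic Riemannian metric $g$ near $M$ if $|d\si|^2_g=\si h$, where $h$ is analytic and equal to $4$ on $M$.
\end{definition}
In adapted coordinates this implies $g^{ab}=\delta^{ab}$ on $M$.

\begin{lemma}\label{uniq}
Let $\si$ be characteristic for $g$, and let $L$ be a linear second order operator on $V$ whose second order part at the points of $M$ is $\sum g^{il}\pa_i\pa_l$. If $L\zeta=0$ and $\zeta\equiv0\bmod\si$, then $\zeta=0$.
\end{lemma}
\begin{proof}
Otherwise $\zeta$ has a leading term $\zeta_m$ at some point, and it is divisible by $|y|^2$. The part of degree $m-2$ of $L\zeta$ is $\sum\pa_a^2\zeta_m$. This contradicts \eqref{harm}.
\end{proof}

We come to the main analytic result. Let $P$ be an analytic nonlinear second order operator from sections of $V$ to sections of $V$, defined on small $2$-jets near $M$. Locally $P(\eta)=H(z,\eta,\pa\eta,\pa^2\eta)$.

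\begin{theorem}\label{second}
Let $\si$ be characteristic for $g$. Suppose that $P(0)\equiv0\bmod\si$ and that
\begin{equation}\label{rank}
H(z,0,0,\xi\otimes\xi\otimes v)=H(z,0,0,0)+|\xi|_g^2\,v
\end{equation}
for all $z$ near $M$ and all small $\xi\in T_z^*Z$, $v\in V_z$. Then $P(\eta)=0$ has a unique analytic solution near $M$ with $\eta\equiv0\bmod\si^2$.
\end{theorem}
\begin{proof}
By \eqref{rank}, the linearization of $P$ at $0$ has second order part $\sum g^{il}\pa_i\pa_l$. The $2$-jet of a section divisible by $\si^2$ vanishes on $M$. So Lemma \ref{uniq} applies to the difference of two solutions, and uniqueness follows.

For existence we work in adapted coordinates and look for $\eta(z)=\si^2\beta(z,\si)$, where $\beta(z,s)$ is a convergent series. Write $\theta=s\pa_s$, $\si_i=\pa_i\si$ and $\si_{il}=\pa_i\pa_l\si$. By the chain rule, the $2$-jet of $\eta$ is obtained by setting $s=\si$ in
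\[(0,0,\si_i\si_lA)+sB,\]
where $A=(\theta+2)(\theta+1)\beta$ and $B=(B_*,B_i,B_{il})$ is given by
\begin{align*}
B_*&=s\beta,\qquad B_i=\si_i(\theta+2)\beta+s\,\pa_i\beta,\\
B_{il}&=(\si_i\pa_l+\si_l\pa_i+\si_{il})(\theta+2)\beta+s\,\pa_i\pa_l\beta .
\end{align*}
Put $J=(0,0,\si_i\si_lA)$ and write $P(0)=\si f$. By \eqref{rank} and Taylor's formula,
\[H(z,J+sB)=\si\,(f+hA)+s\,H_1(z,J,sB)\,B,\]
where $H_1(z,J,J')=\int_0^1D H(z,J+\lambda J')\,d\lambda$ and $D$ is the derivative in the jet variables. It is therefore enough to solve
\begin{equation}\label{lift}
f+hA+H_1(z,J,sB)\,B=0
\end{equation}
in the independent variables $(z,s)$.

Consider the operator
\[\cL=(\theta+2)(4\theta+4E+2k+4).\]
On terms of type $(r,m,j)$ it is multiplication by a number which is at least $4(j+2)(j+m+1)$. Take $W\in\cB_t$ as the unknown and put $\beta=\cL^{-1}W$. By Lemma \ref{alg}, the linear maps $W\mapsto A$ and $W\mapsto B$ are bounded on $\cB_t$, uniformly in $t$. Moreover, the maps sending $W$ to
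\[B_*,\qquad B_i,\qquad s\,\pa_i\pa_l\beta,\qquad y_a\pa_{x_l}(\theta+2)\beta\]
have norm $O(t)$. Now $H_1(0,0,0)B$ is the sum of $\sum g^{il}(0)B_{il}$ and a linear combination of the components of $B_*$ and $B_i$, and $g^{ab}(0)=\delta^{ab}$. Hence
\[4A+H_1(0,0,0)B=4(\theta+2)(\theta+1)\beta+(4E+2k)(\theta+2)\beta+TW=W+TW,\]
with $\|T\|=O(t)$. Equation \eqref{lift} thus reads
\[W=-f-TW-(h-4)A-\big(H_1(z,J,sB)-H_1(0,0,0)\big)B .\]
On the ball $\|W\|\le|f(0)|+1$, the series $z$, $h-4$, $J$ and $sB$ have norm $O(t)$, and $J$ and $sB$ depend on $W$ with Lipschitz constant $O(t)$. So the right-hand side is $-f(0)+O(t)$ and has Lipschitz constant $O(t)$. For small $t$ it is a contraction of the ball, and the fixed point gives a convergent $\beta$.

The series $\beta(z,s)$ depends on the coordinates, but by uniqueness $\eta$ does not.
\end{proof}

\section{Calabi--Yau metrics on complexifications}

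Let $(M^n,g)$ be oriented and analytic. Let $Z$ be a complexification of $M$ \cite{wb}, with conjugation $w\mapsto\bar w$, and let $\Omega$ be the holomorphic extension of the volume form of $g$. For a real $(1,1)$-form $\chi$, let $\mu(\chi)$ be the quotient of $\chi^n/n!$ by the right-hand side of \eqref{cy}. If $\chi$ is positive and $\xi$ is a real covector, then
\begin{equation}\label{norm}
|\xi|^2_\chi\;\chi^n=2n\,i\,\xi^{1,0}\w\xi^{0,1}\w\chi^{n-1}.
\end{equation}

The squared distance $D(x,x')$ of $g$ is analytic and symmetric near the diagonal of $M\times M$. We extend it holomorphically and put
\[\si(w)=-\tfrac14D(w,\bar w),\qquad\om_0=i\pa\db\si .\]
The function $\si$ is real and invariant under conjugation. It is the Grauert tube potential of Guillemin--Stenzel \cite{gs} and Lempert--Sz\H oke \cite{ls}. We recall the properties we need.

\begin{lemma}\label{tube}
The function $\si$ satisfies the assumptions of Section 2, with $k=n$. The form $\om_0$ is K\"ahler near $M$, it induces $g$ on $M$, and $\mu(\om_0)=1$ on $M$. Moreover $|d\si|^2_{\om_0}=4\si$.
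\end{lemma}
\begin{proof}
In the holomorphic extension $w$ of a chart of $M$ we have
\[\si=\sum g_{ab}(\operatorname{Re}w)\operatorname{Im}w^a\operatorname{Im}w^b+O(|\operatorname{Im}w|^3).\]
This gives all assertions but the last. Denote derivatives of $D$ in $x'$ by primed indices, and sum over repeated indices. Differentiating the identity $g^{ac}(x)D_aD_c=4D$ in $x'$ gives $g^{ac}D_cD_{ab'}=2D_{b'}$. If $(D^{b'a})$ is the inverse of $(D_{ab'})$, it follows that $D^{b'a}D_aD_{b'}=2D$. By analytic continuation $\si^{\bar ba}\si_a\si_{\bar b}=2\si$, and the left-hand side is $\frac12|d\si|^2_{\om_0}$.
\end{proof}

\begin{theorem}\label{MA}
There is a unique analytic function $v$ near $M$ such that $v|_M=1$ and $\mu(i\pa\db(\si v))=1$.
\end{theorem}
\begin{proof}
Two such potentials $\si v$ have the same $2$-jet as $\si$ along $M$. Their difference is divisible by $\si$ and satisfies a linear equation to which Lemma \ref{uniq} applies. This proves uniqueness. Existence is proved in two steps.

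\subsubsection*{Solution on the cone}
For a real function $u$ put
\[\chi(u)=(1+u)\,\om_0+i\pa u\w\db\si+i\pa\si\w\db u,\]
so that $i\pa\db(\si(1+u))=\chi(u)+\si\,i\pa\db u$. We apply Proposition \ref{first} to $F(u)=\mu(\chi(u))-1$ with $u_0=0$. Derivatives of $u$ occur only in products with $d\si$, which gives (1). Condition (2) holds because $\mu(\om_0)=1$ on $M$. The linearization of $F$ at $0$ is
\[u\longmapsto\mu(\om_0)\big(nu+\langle d\si,du\rangle_{\om_0}\big),\]
so $\cI=n+2E$, and (3) holds. We obtain $u$ with $u|_M=0$ and $\mu(\chi(u))=1$.

The K\"ahler form $\om_1=i\pa\db(\si(1+u))$ equals $\om_0$ along $M$, and $\om_1\equiv\chi(u)\bmod\si$. Hence $\mu(\om_1)\equiv1\bmod\si$. The last two terms of $\chi(u)$ have zero wedge product with $\pa\si\w\db\si$, so \eqref{norm} gives
\[|d\si|^2_{\chi(u)}\,\chi(u)^n=(1+u)^{n-1}\,|d\si|^2_{\om_0}\,\om_0^n=4\si\,(1+u)^{n-1}\om_0^n .\]
Thus $|d\si|^2_{\om_1}\equiv0\bmod\si$. Since $\om_1=\om_0$ along $M$, the quotient equals $4$ on $M$. So $\si$ is characteristic for $\om_1$.

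\subsubsection*{Extension off the cone}
Put
\[P(\eta)=2\,\frac{\mu(\om_1+i\pa\db\eta)-1}{\mu(\om_1)} .\]
Then $P(0)\equiv0\bmod\si$. If the $2$-jet of $\eta$ at a point is $(0,0,\lambda\,\xi\otimes\xi)$, then $i\pa\db\eta=\lambda\,i\,\xi^{1,0}\w\xi^{0,1}$ there. This form has square zero, so by \eqref{norm} we have $P(\eta)=P(0)+\lambda|\xi|^2_{\om_1}$ at that point. This is \eqref{rank}. Theorem \ref{second} gives a solution $\eta\equiv0\bmod\si^2$, and we take $v=1+u+\eta/\si$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The form $\om=i\pa\db(\si v)$ equals $\om_0$ along $M$. It is therefore K\"ahler near $M$ and induces $g$, and it satisfies \eqref{cy}. The form $\operatorname{Re}\Omega$ restricts to the volume form of $g$, so $M$ is special Lagrangian. The function $v(\bar w)$ also has the properties stated in Theorem \ref{MA}, hence it equals $v$. So conjugation takes $\om$ to $-\om$ and is an isometry.
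\end{proof}

\section{Construction of torsion-free $G_2$-structures}

\subsection{Algebraic preliminaries}
We use the conventions of \cite{br2}. A $3$-form is positive if in some coframe it equals
\begin{equation}\label{std}
e^{123}+e^1\w(e^{45}+e^{67})+e^2\w(e^{46}-e^{57})-e^3\w(e^{47}+e^{56}).
\end{equation}
A positive form $\ph$ determines a metric and an orientation. The following standard facts can be found in \cite{br2} and \cite[Ch.~10]{joy}.

There is an orthogonal splitting $\La^2=\La^2_7\oplus\La^2_{14}$ with $\La^2_7=\{\iota_X\ph\}$. Non-zero elements of $\La^2_7$ have rank $6$. The projection onto $\La^2_{14}$ is
\begin{equation}\label{proj}
\pi_\ph\,\om=\tfrac13\big(2\om-*(\ph\w\om)\big),
\end{equation}
and $\eta\in\La^2_{14}$ satisfies $\eta\w\ph=-{*\eta}$ and $\eta\w*\ph=0$. On the subspace
\[\La^3_{27}=\{\vartheta:\vartheta\w\ph=0,\ \vartheta\w*\ph=0\},\]
the derivative of the map $\ph\mapsto*_\ph\ph$ is $-*$. For a positive form $\ph$ on a manifold put
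\[\tau(\ph)=d^*\ph=-{*d*\ph}.\]
If $d\ph=0$, then $\tau(\ph)$ takes values in $\La^2_{14}$, and $\ph$ is torsion-free if and only if $\tau(\ph)=0$.

The map $\ph\mapsto*_\ph\ph$ is $\mathrm{GL}(7)$-equivariant. So for any torsion-free connection $\nabla$ we have $\tau(\ph)=S_\ph(\nabla\ph)$, where $S_\ph$ is a linear map depending analytically on the value of $\ph$. From \eqref{proj} we get, for covectors $\xi$ and $\gamma$,
\begin{equation}\label{twothirds}
\iota_\xi\,\pi_\ph(\xi\w\gamma)=\tfrac23\,\iota_\xi(\xi\w\gamma).
\end{equation}

\begin{lemma}\label{symbol}
Let $\ph$ be a constant positive form on $\R^7$, and write $\pi=\pi_\ph$. For $\eta$ with values in $\La^2_{14}$,
\[S_\ph(\nabla d\eta)=\sum_i\pa_i^2\eta+\tfrac32\,\pi\,dd^*\eta .\]
\end{lemma}
\begin{proof}
Both sides are homogeneous second order operators with constant coefficients, so we compare their symbols at a covector $\xi$. The symbol of the right-hand side is
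\[\eta\mapsto|\xi|^2\eta-\tfrac32\pi(\xi\w\iota_\xi\eta).\]
By \eqref{twothirds} it vanishes on $\pi(\xi\w\La^1)$. The left-hand side makes sense for all $2$-forms and is the linearization of $\tau$ in the direction $d\eta$. It kills exact forms. It also kills $\iota_X\ph$ for every vector field $X$, since $d\iota_X\ph=\mathcal L_X\ph$ and $\tau(\ph)=0$. So its symbol vanishes on $\La^2_7+\xi\w\La^1$, which contains $\pi(\xi\w\La^1)$.

The orthogonal complement of $\pi(\xi\w\La^1)$ in $\La^2_{14}$ consists of the forms with $\iota_\xi\eta=0$. For these, $\xi\w\eta\in\La^3_{27}$. In such directions $\vartheta$ the linearization of $\tau$ is $*d{*\vartheta}=-d^*\vartheta$. The symbol of the left-hand side is therefore $\iota_\xi(\xi\w\eta)=|\xi|^2\eta$, as required.
\end{proof}

\begin{lemma}\label{null}
If $\ph$ and $\ph'=\ph+\xi\w\beta$ are positive forms on $\R^7$, with Riemannian densities $dv$ and $dv'$, then $|\xi|_{\ph'}\,dv'=|\xi|_\ph\,dv$.
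\end{lemma}
\begin{proof}
Assume $\xi\ne0$. The two forms have the same restriction $\rho$ to $\ker\xi$. Since $G_2$ acts transitively on hyperplanes, each of the two metrics admits an isometry $\ker\xi\to\C^3$ which identifies $\rho$ with $\operatorname{Re}(dz^1\w dz^2\w dz^3)$. A linear map preserving this form has determinant $\pm1$, see \cite{hi1}. So both metrics induce the same density on $\ker\xi$. Each side of the asserted identity is the product of this density with $\xi$.
\end{proof}

Now split $\R^7=\R^{7-k}\times\R^k$ orthogonally, with coordinates $(x,y)$, and let $\ph$ be a constant positive form inducing the Euclidean metric. Let $\iota_a$ be contraction with $\pa/\pa y_a$, and put
\[\iota_E=\sum y_a\iota_a,\qquad d_y=\sum dy_a\w\pa_a,\qquad\mathrm p=\sum dy_a\w\iota_a .\]
The operator $\mathrm p$ counts the factors $dy_a$, and $E$ acts on coefficients. On forms with polynomial coefficients in $y$, the operators $\iota_E$ and $d_y$ are adjoint for the Fischer product, and
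\begin{equation}\label{cartan}
d_y\iota_E+\iota_Ed_y=E+\mathrm p .
\end{equation}
Let $\cK=\bigcap_a(dy_a\w\La^1)\subset\La^2$. Its dimension is $6$ for $k=1$, $1$ for $k=2$, and $0$ for $k\ge3$.

\begin{lemma}\label{pos}
On $\La^2_{14}$-valued polynomials in $y$, the operator
\[\cI=4E+2k-3\,\pi\,d_y\iota_E\]
is symmetric, and $\langle\cI\beta,\beta\rangle\ge m\langle\beta,\beta\rangle$ in degree $m$. Its kernel in degree $0$ is $\pi(\cK)$, and $\pi$ is injective on $\cK$.
\end{lemma}
\begin{proof}
By \eqref{twothirds}, the map $Q_a\beta=\frac32\pi(dy_a\w\iota_a\beta)$ is the orthogonal projection of $\La^2_{14}$ onto $\pi(dy_a\w\La^1)$. By \eqref{cartan},
\[\cI=E+2\sum_a(1-Q_a)+3\,\pi\,\iota_Ed_y .\]
The last two terms are symmetric and non-negative, which proves the inequality. The kernel in degree $0$ is $\bigcap_a\pi(dy_a\w\La^1)$. A form of rank at most $4$ which is killed by $\pi$ lies in $\La^2_7$, so it is zero. Hence $\pi(dy_a\w\gamma)=\pi(dy_b\w\gamma')$ implies $dy_a\w\gamma=dy_b\w\gamma'$, and the last two assertions follow.
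\end{proof}

\subsection{Solving the equation on the cone}
In this subsection and the next two we prove the following statement.

\begin{theorem}\label{G2}
Let $M$ be an analytic submanifold of codimension $k\ge1$ in an analytic $7$-manifold $Z$, closed as a subset. Let $\ph_0$ be a closed analytic positive $3$-form near $M$ such that $d{*\ph_0}$ pulls back to zero on $M$. Then there is a torsion-free $G_2$-structure $\ph$ near $M$ which equals $\ph_0$ at all points of $M$. It can be chosen so that $j^*\ph=\epsilon\ph$ for every analytic diffeomorphism $j$ which preserves $M$ and satisfies $j^*\ph_0=\epsilon\ph_0$, $\epsilon=\pm1$.
\end{theorem}

Let $g_0$ be the metric of $\ph_0$ and $\nabla$ its Levi-Civita connection, and write $\pi_0=\pi_{\ph_0}$. Let $\si$ be the squared distance to $M$, defined through the normal exponential map. Fermi coordinates are adapted coordinates, and we take them orthonormal at their center. By the Gauss lemma, $|d\si|^2_{g_0}=4\si$.

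\begin{prop}\label{cone}
There are an analytic $2$-form $\beta$ and an analytic $1$-form $\gamma$ near $M$ such that $\ph_1=\ph_0+d(\si\beta)$ satisfies
\begin{equation}\label{oncone}
\tau(\ph_1)\equiv\pi_{\ph_1}d(\si\gamma)\mod\si .
\end{equation}
Moreover, $\si$ is characteristic for the metric of $\ph_1$.
\end{prop}
\begin{proof}
Let $V$ be the bundle $\La^2_{14}$ of $\ph_0$. For a section $\beta$ of $V$ put $\gamma=\frac32d_0^*\beta$, where $d_0^*$ is the codifferential of $g_0$. Define $\ph'=\ph_0+d\si\w\beta$ and
\[\Xi(X)=\nabla_X\ph_0+(\nabla_Xd\si)\w\beta+d\si\w\nabla_X\beta+d\si(X)\,d\beta .\]
Then $\ph_1=\ph'+\si\,d\beta$ and $\nabla\ph_1=\Xi+\si\nabla d\beta$. We shall solve the equation
\[F(\beta):=\pi_0\,\pi_{\ph'}\big(S_{\ph'}(\Xi)-d\si\w\gamma\big)=0 .\]
Derivatives of $\beta$ occur only in products with $d\si$, so condition (1) of Proposition \ref{first} holds.

At a point $p\in M$ we have $\ph'=\ph_0$. So the function $G$ representing $F$ is affine in $(\beta,q)$ at $p$, with constant term $\tau(\ph_0)$. To find the indicial operator, we freeze the structure at $p$ and let $\beta$ depend on $y$ alone. We apply Lemma \ref{symbol} to $\eta=\si\beta$ and omit the terms $\si\,\pa_i\pa_l\beta$, as was done in the definition of $\Xi$. With this omission,
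\begin{align*}
\sum\pa_i^2(\si\beta)&\ \text{ becomes }\ (4E+2k)\beta,\\
dd^*(\si\beta)=d(\si\,d^*\beta-2\iota_E\beta)&\ \text{ becomes }\ d\si\w d^*\beta-2\,d_y\iota_E\beta .
\end{align*}
The term $\frac32\,d\si\w d^*\beta$ cancels against $d\si\w\gamma$. So the indicial operator is the operator $\cI$ of Lemma \ref{pos}, and condition (3) holds.

Condition (2) asks for a section $\beta_0$ of $V|_M$ with $\cI\beta_0=-\tau(\ph_0)$, where $\cI$ now acts in degree $0$. By Lemma \ref{pos}, this equation is solvable at $p$ if and only if $\tau(\ph_0)\perp\cK$. Since $*\tau(\ph_0)=-d{*\ph_0}$, this means that $\kappa\w d{*\ph_0}=0$ for all $\kappa\in\cK$. For $k=1,2$ this says that the $5$-form $d{*\ph_0}$ vanishes on $T_pM$, which is our hypothesis. For $k\ge3$ there is no condition. We let $\beta_0$ be the solution orthogonal to the kernel of $\cI$. It is analytic because the kernel has constant dimension.

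Proposition \ref{first} now gives a unique $\beta$ with $F(\beta)=0$ and $\beta|_M=\beta_0$. Near $M$ the map $\pi_0$ is injective on the image of $\pi_{\ph'}$, so $\pi_{\ph'}S_{\ph'}(\Xi)=\pi_{\ph'}(d\si\w\gamma)$. The form $\ph_1$ is closed, and it is positive near $M$ because it equals $\ph_0$ along $M$. Therefore, modulo $\si$,
\[\tau(\ph_1)=\pi_{\ph_1}S_{\ph_1}(\nabla\ph_1)\equiv\pi_{\ph'}S_{\ph'}(\Xi)=\pi_{\ph'}(d\si\w\gamma)\equiv\pi_{\ph_1}d(\si\gamma).\]
Finally, Lemma \ref{null} gives
\[|d\si|^2_{\ph_1}\equiv|d\si|^2_{\ph'}=4\si\,(dv_0/dv')^2\equiv0\mod\si .\]
The quotient $|d\si|^2_{\ph_1}/\si$ equals $4$ on $M$, since $\ph_1=\ph_0$ there.
\end{proof}

\subsection{The reduced equation}
Let $g_1$, $\pi_1$ and $d_1^*$ be the metric, projection and codifferential of $\ph_1$. Let $V$ now be the bundle $\La^2_{14}$ of $\ph_1$. For a section $\eta$ of $V$ put
\[\ph=\ph_1+d\eta,\qquad\lambda=\tfrac32\,d_1^*\eta+\si\gamma,\qquad P(\eta)=\pi_1\big(\tau(\ph)-\pi_\ph\,d\lambda\big).\]
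By \eqref{oncone}, $P(0)\equiv0\bmod\si$. The operator $P$ is affine in the second derivatives of $\eta$. At a point where the $1$-jet of $\eta$ vanishes we have $\ph=\ph_1$, and Lemma \ref{symbol} gives
\[P(\eta)=P(0)+\sum g_1^{il}\pa_i\pa_l\eta\]
at that point. So \eqref{rank} holds. By Theorem \ref{second} there is a unique $\eta\equiv0\bmod\si^2$ with $P(\eta)=0$.

The resulting form $\ph$ is closed and equals $\ph_0$ along $M$. Both $\tau(\ph)$ and $\pi_\ph d\lambda$ lie in the image of $\pi_\ph$, on which $\pi_1$ is injective near $M$. We have thus obtained
\begin{equation}\label{red}
\tau(\ph)=\pi_\ph\,d\lambda,\qquad\lambda\equiv0\bmod\si .
\end{equation}

\subsection{Vanishing of the torsion}
It remains to prove that $\om:=d\lambda$ is zero. Let $d^*$ be the codifferential of $\ph$. We have $d^*\tau(\ph)=d^*d^*\ph=0$. Since $\ph\w\om$ is closed, $*(\ph\w\om)$ is coclosed. So \eqref{proj} and \eqref{red} give $d^*\om=0$. Writing $\lambda=\si\lambda'$, we also have $d\si\w\om=\si\,d\si\w d\lambda'$. Thus $\om$ solves the linear homogeneous problem
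\[d\om=0,\qquad d^*\om=0,\qquad d\si\w\om\equiv0\bmod\si,\]
and it vanishes at the points of $M$.

Suppose that the germ of $\om$ at some $p\in M$ is not zero. Let $\om_m$, $m\ge1$, be its leading term in Fermi coordinates. The metric of $\ph$ equals $g_0$ along $M$, so there the fields $\pa/\pa y_a$ are orthonormal and orthogonal to $M$. The parts of degree $m-1$ of the first two equations are therefore
\[d_y\om_m=0,\qquad\delta\om_m=0,\qquad\text{where }\ \delta=\sum\iota_a\pa_a .\]
Since $d_y\delta+\delta d_y=\sum\pa_a^2$, the coefficients of $\om_m$ are harmonic in $y$. Put $Y=\sum y_a\,dy_a=\frac12d\si$. Then
\[\sum\pa_a^2(Y\w\om_m)=2\,d_y\om_m+Y\w\sum\pa_a^2\om_m=0 .\]
By the third equation, $Y\w\om_m$ is divisible by $|y|^2$. So it vanishes by \eqref{harm}. Consequently
\[0=\delta(Y\w\om_m)+Y\w\delta\om_m=(m+k-\mathrm p)\,\om_m .\]
The eigenvalues of $\mathrm p$ are at most $k$, and $m\ge1$. Hence $\om_m=0$, a contradiction. So $\om=0$ near $M$, and $\ph$ is torsion-free by \eqref{red}.

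Finally, let $j$ be as in Theorem \ref{G2}. Changing the sign of a positive form preserves its metric and the projection \eqref{proj}, and changes the sign of $\tau$. So $j$ preserves $g_0$ and $\si$, the map $\epsilon j^*$ commutes with $F$, and it fixes $\beta_0$. By uniqueness it fixes $\beta$, and hence $\gamma$ and $\ph_1$. It then commutes with $P$ and fixes $\eta$. Thus $j^*\ph=\epsilon\ph$, and Theorem \ref{G2} is proved.\qed

\subsection{From Cauchy data to closed $G_2$-structures}
\begin{proof}[Proof of Theorem \ref{C}]
The condition is necessary, because $\ph$ and $*\ph$ are closed. Conversely, choose an analytic linear connection on $N$. One exists because the total space $Z$ of $N$ has an analytic Riemannian metric \cite{gr}, and we may take the normal connection of the zero section. The connection identifies $TZ$ with the pull-back of $TM\oplus N$, so $\alpha$ becomes a $3$-form on $Z$. Write it as $\alpha_0+\dots+\alpha_3$, where $\alpha_r$ has vertical degree $r$. The form $\alpha_0$ is the pull-back of $\alpha|_{TM}$, so it is closed. If $E$ is the Euler vector field of $N$, then $\mathcal L_E\alpha_r=r\alpha_r$, and so $d\iota_E\alpha_r=r\alpha_r-\iota_Ed\alpha_r$. Since $E$ vanishes on $M$, the closed form
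\begin{equation}\label{phi0}
\ph_0=\alpha_0+\sum_{r=1}^3\tfrac1r\,d\iota_E\alpha_r
\end{equation}
equals $\alpha$ along $M$. It is therefore positive near $M$. The pull-back of $*\ph_0$ to $M$ is $(*\alpha)|_{TM}$, which is closed. Theorem \ref{G2} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
The three $2$-forms which multiply $e^1,e^2,e^3$ in \eqref{std} are a basis of $\La^2_+$ for the oriented orthonormal coframe $e^4,\dots,e^7$. So \eqref{std} is an $\SO(4)$-invariant positive form on $\R^4\oplus\La^2_+\R^4$. It defines an analytic positive form $\alpha$ on $TM\oplus\La^2_+M$ which induces $g$ on $TM$, with $\alpha|_{TM}=0$ and $(*\alpha)|_{TM}=\mathrm{vol}_g$. Define $\ph_0$ by \eqref{phi0}, using the Levi-Civita connection. Only $\alpha_1$ and $\alpha_3$ are non-zero, so multiplication by $-1$ in the fibers takes $\ph_0$ to $-\ph_0$. The structure $\ph$ given by Theorem \ref{G2} has all the required properties.
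\end{proof}

\section{Analyticity and holonomy}

\subsection{Necessity of the analyticity assumption}
We argue as in \cite{amm}, where the case of hypersurfaces of constant mean curvature is treated.

\begin{proof}[Proof of Corollary \ref{D}]
Theorems \ref{A} and \ref{B} show that (1) implies (2) and (3). If $M$ is coassociative in $(Z,\ph)$, then $\{0\}\times M$ is Cayley for the torsion-free $\mathrm{Spin}(7)$-structure $dt\w\ph+*\ph$ on $\R\times Z$. So (3) implies (4).

Conversely, in each of the cases (2)--(4) the ambient metric is Ricci-flat, hence analytic in harmonic coordinates \cite{dk}. A calibrated submanifold is minimal \cite{hl}, so it is locally the graph of a smooth solution of an elliptic system with analytic coefficients. By Morrey's theorem \cite{mor} it is an analytic submanifold, and the induced metric is analytic.
\end{proof}

For example, a metric on a connected manifold which is flat on some non-empty open set, but not everywhere, admits none of these embeddings. On the other hand, every smooth manifold has an analytic metric. So every oriented manifold is diffeomorphic to a special Lagrangian submanifold, and every oriented $4$-manifold to a coassociative one.

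\subsection{The ambient holonomy}
\begin{prop}
Suppose that $M^n$ is connected, that $n\ge3$, and that the restricted holonomy group of $g$ is $\SO(n)$. Then the Calabi--Yau metric of Theorem \ref{A} has restricted holonomy $\SU(n)$. If $n=4$, the metric of Theorem \ref{B} has restricted holonomy $G_2$.
\end{prop}
\begin{proof}
In both cases $M$ is the fixed set of an isometric involution, so it is totally geodesic. The complex structure, respectively the form $\ph$, gives a parallel isomorphism of the normal bundle with $TM$, respectively $\La^2_+M$. Hence the ambient restricted holonomy group $\mathcal H$ contains $\SO(n)$ acting on $\C^n$, respectively $\SO(4)$ acting on $\R^4\oplus\La^2_+\R^4$.

In the first case $\mathcal H\subset\SU(n)$ preserves no proper non-zero complex subspace and no non-zero complex $2$-form. The metric is therefore locally irreducible. It is Ricci-flat and not flat, so it is not locally symmetric, and Berger's classification leaves only $\SU(n)$.

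In the second case $\mathcal H$ is one of the groups $\{1\}$, $\SU(2)$, $\SU(3)$, $G_2$, see \cite[Ch.~10]{joy}. The first three fix a non-zero vector, whereas $\SO(4)$ does not.
\end{proof}

\end{document}
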